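\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\title{Enumerating sparse $k$-SAT functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

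\begin{document}

\begin{abstract}
How many $k$-SAT functions on $n$ variables can be written with $m$ clauses, and how are those clauses usually arranged? When $m$ is unrestricted, almost every $k$-SAT function is unate. Balogh, Dong, Lidick\'y, Mani, and Zhao asked what happens for a given $m$.

We show that for every fixed $k\ge2$ there are infinitely many phase transitions, one at each of the scales $m=n^{k-1+1/L}$, $L=2,3,\dots$. In each phase we determine, up to a factor $e^{o(m)}$, the number of such functions and the number of minimal formulae with $m$ clauses. Below the first transition a typical formula is far from unate, and we show that it has a layered structure. For $k=2$ this covers $m=n^{a}$ for every noncritical exponent $1<a<2$.

The main step is the solution, in every uniformity, of an infinite family of Tur\'an density problems for partially directed hypergraphs. We obtain it from a last-exit decomposition of a random sequence of vertices. The same argument solves a problem of Dong, Mani, and Zhao.
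\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper is about the following question.
\begin{quote}
How many $k$-SAT functions on $n$ variables have a formula with at most $m$ clauses? What structure do most of them have?
\end{quote}
Throughout, $k\ge2$ is fixed and $n\to\infty$. A \emph{literal} is a variable $x$ or its negation $\ol x$. A \emph{clause} is a conjunction of $k$ literals on distinct variables, and a \emph{formula} is a set of clauses. The disjunction of the clauses of a formula is a \emph{$k$-SAT function}. A clause is \emph{monotone} if it has no negated variable, and a formula is \emph{unate} if no variable appears in it with both signs. A formula is \emph{minimal} if each of its clauses has a \emph{witness}, that is, an assignment satisfying that clause and no other. Every formula contains a minimal formula defining the same function.

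Bollob\'as, Brightwell, and Leader~\cite{BBL03} conjectured that almost every $k$-SAT function has a unate formula. Allen~\cite{All07} proved this for $k=2$, and Ilinca and Kahn~\cite{IK12} for $k=3$. Dong, Mani, and Zhao~\cite{DMZ} reduced the general case to a Tur\'an problem for partially directed hypergraphs and settled $k=4$, and an appendix by Mani and Yu settled $k=5$. Balogh, Dong, Lidick\'y, Mani, and Zhao~\cite{BDLMZ} then proved the conjecture for all $k$.

These results concern formulae with about $\frac12\binom nk$ clauses. A broader aim, going back to \cite{BBL03}, is a theory of random $k$-SAT functions in which the density can vary. The first open question in \cite{BDLMZ} asks, for a given $m=m(n)$, for the typical structure of a $k$-SAT function expressible with $m$ clauses, and of a minimal formula with $m$ clauses. The model suggested there is the evolution of triangle-free graphs. Almost all triangle-free graphs with $m$ edges are nearly bipartite once $m\gg n^{3/2}$ \cite{Luc00}, and bipartite a logarithmic factor later~\cite{OPT03}. (We write $a\ll b$ or $b\gg a$ when $a/b\to0$.)

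We answer this question for $m=n^{a}$ with $k-1<a<k$ outside a discrete set of critical exponents, in the following sense. We find the number of functions and of minimal formulae up to a factor $e^{o(m)}$. Where this number exceeds the unate count exponentially, we describe the typical formula up to $o(m)$ clauses. In place of a single change of structure there is an infinite sequence of them.

The closest phenomenon we know of occurs for partial orders with a given positive density of comparable pairs. There, infinitely many phase transitions were predicted by Dhar~\cite{Dha78} and established by Pr\"omel, Steger, and Taraz~\cite{PST01}. Those transitions all take place among dense structures, whereas ours occur at different powers of $n$.

\subsection{An optimization problem}
We first describe the structures that appear. An entry of a tuple of nonnegative numbers is \emph{dominant} if it exceeds the sum of the other entries. For a function $f$ and a set $e$, write $f(e)=\sum_{x\in e}f(x)$.

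\begin{defn}[Layered formula]
Let $L\ge1$ and $\eps\in\{0,1\}$, and give each variable $x$ a \emph{height} $f(x)\in\ZZ_{\ge0}$. For each $k$-set $e$ of variables with $\eps\le f(e)<L+\eps$, take the monotone clause on $e$. If some variable of $e$ has dominant height, also take the clause on $e$ in which only that variable is negated. The resulting formula is \emph{$L$-layered}, and so is any formula obtained from it by replacing some variables by their negations throughout.
\end{defn}

For $u\in\ZZ_{\ge0}^k$ with sum $\sigma$, the number of clauses placed on a $k$-set with heights $u$ is
\[
w_{L,\eps}(u)=
\begin{cases}
2&\text{if $\eps\le\sigma<L+\eps$ and $u$ has a dominant entry,}\\
1&\text{if $\eps\le\sigma<L+\eps$ and $u$ has no dominant entry,}\\
0&\text{otherwise.}
\end{cases}
\]
For a probability distribution $\mu$ on $\ZZ_{\ge0}$, let $\Lambda_{L,\eps}(\mu)$ be the mean of $w_{L,\eps}(u)$ when the entries of $u$ are independent with law $\mu$. Define
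\[
\lambda_{k,L}=\max_{\eps,\mu}\Lambda_{L,\eps}(\mu).
\]
The largest $L$-layered formula has $(\lambda_{k,L}+o(1))\binom nk$ clauses. By Lemma~\ref{lem:constants}, only heights up to $\lceil L/2\rceil$ are needed, so $\lambda_{k,L}$ is found by maximizing two explicit polynomials over a simplex. The same lemma gives
\[
1=\lambda_{k,1}<\lambda_{k,2}<\cdots,\qquad \lim_{L\to\infty}\lambda_{k,L}=2,\qquad
\lambda_{2,L}=\frac{2L}{L+1},\qquad \lambda_{k,2}=2\Bigl(1-\frac1{2k-1}\Bigr)^{k-1}.
\]

\begin{example}
For $k=3$ and $L=2$, give height $1$ to a fifth of the variables and height $0$ to the rest, and take $\eps=0$. The clauses have the forms $xx'x''$, $xx'y$, and $xx'\ol y$, where $x,x',x''$ have height $0$ and $y$ has height $1$. There are about $\frac{32}{25}\binom n3$ of them.
\end{example}

\subsection{Strategy}
Suppose that $m=\Delta n^{k-1}$ clauses are drawn at random from a dense formula, and that we look for a witness to one of them. Whenever $k-1$ literals of another clause are true, its last literal must be false. Chains of $s$ such deductions force about $\Delta^s$ literals. A given further clause, which would turn the chain into a contradiction, is present with probability about $\Delta/n$. So contradictions with $s$ steps become common when $\Delta^{s+1}\gg n$, while shorter ones can be removed by deleting $o(m)$ clauses. Each value of $s$ produces one transition.

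Following \cite{DMZ}, we use hypergraph containers to pass to a dense extremal problem, and we state that problem in terms of partially directed hypergraphs. In our case only long chains of deductions are forbidden, and there is one problem for every pair $(k,L)$. The answers are maxima of increasingly complicated polynomials, so we need an argument that produces the layered structure without solving the optimization.

We reveal an infinite sequence of random vertices and consider the \emph{last} time at which a new small set generates everything seen so far. Conditioning on this set leaves the first $k$ vertices essentially independent, and the set determines a height function. The edge density is then an average of quantities that we can compare with $\Lambda_{L,\eps}$.

The argument is related to the random-order proof of the set-pair inequality of Bollob\'as~\cite{Bol65}, an inequality that Ellis~\cite{Ell11} applied to minimal formulae. It is also related to the sampling lemma of G\"artner and Welzl~\cite{GW01}. In the set-pair proof the relevant events are disjoint. Ours are not, which is why we select the last one.

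\subsection{Partially directed hypergraphs}
In a \emph{partially directed $k$-graph}, or \emph{$k$-PDG} \cite{DMZ}, each $k$-set of vertices is a non-edge, an undirected edge, or a directed edge. A directed edge has one distinguished vertex, its \emph{head}, and its other $k-1$ vertices form its \emph{tail}. We write $e_u(H)$ and $e_d(H)$ for the numbers of undirected and directed edges of $H$.

\begin{defn}[Derivations and refutations]
Let $X$ be a set of vertices. A vertex $x\in X$ has a \emph{trivial derivation} from $X$, which has size $0$ and the single \emph{leaf} $x$. A \emph{nontrivial derivation} of $y$ from $X$ consists of a directed edge with head $y$ and a derivation from $X$ of each vertex of its tail. Its size is $1$ plus the sum of their sizes, and its leaves are their leaves. Derivations are finite, and they may use an edge repeatedly.

A \emph{refutation} from $X$ consists of an edge, directed or not, and a derivation from $X$ of each of its $k$ vertices. Its size is the sum of their sizes. It is \emph{full} if every vertex of $X$ is a leaf of one of them.
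\end{defn}

\begin{defn}[Shallow $k$-PDG]
A $k$-PDG is \emph{$L$-shallow} if, for the vertex set $X$ of any edge, every refutation from $X$ has size at most $L$, and every full refutation from $X$ has size at most $L-1$.
\end{defn}

\begin{example}\label{ex:layered}
In the \emph{layered $k$-PDG} $H(f,\eps)$, the edges are the $k$-sets $e$ with $\eps\le f(e)<L+\eps$. An edge is directed exactly when it has a vertex of dominant height, and this vertex is its head. The size of a refutation on an edge $e$ is at most $f(e)$ minus the total height of its leaves. Hence $H(f,\eps)$ is $L$-shallow.
\end{example}

\subsection{Results}
Write $N=\binom nk$.

\begin{theorem}\label{thm:count}
Fix $k\ge2$ and $L\ge1$, and suppose that
\begin{equation}\label{eq:range}
n^{k-1+1/(L+1)}\ll m\ll n^{k-1+1/L}.
\end{equation}
Then the number of minimal $k$-SAT formulae with $n$ variables and $m$ clauses is
\[
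(\lambda_{k,L}+o(1))^m\binom Nm .
\]
The same estimate holds for the number of $k$-SAT functions on $n$ variables that have a formula with at most $m$ clauses.
\end{theorem}

There are $e^{o(m)}\binom Nm$ formulae with $m$ clauses that become unate when $o(m)$ clauses are deleted. So for $L\ge2$ these are exponentially rare among minimal formulae. The next theorem identifies the typical ones.

\begin{theorem}\label{thm:structure}
Fix $k\ge2$, $L\ge2$, and $\gamma>0$, and assume \eqref{eq:range}. Call a formula \emph{nearly layered} if all but at most $\gamma m$ of its clauses lie in one $L$-layered formula that has at least $(\lambda_{k,L}-\gamma)N$ clauses. Then a $1-e^{-\Omega(m)}$ fraction of the minimal formulae with $m$ clauses are nearly layered. Moreover, for a $1-e^{-\Omega(m)}$ fraction of the functions counted in Theorem~\ref{thm:count}, every minimal formula with at most $m$ clauses that defines the function is nearly layered.
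\end{theorem}

Both theorems rest on the following Tur\'an-type result. By Example~\ref{ex:layered} it is asymptotically sharp.

\begin{theorem}\label{thm:turan}
For all $k\ge2$ and $L\ge1$, every $L$-shallow $k$-PDG $H$ on $n$ vertices satisfies
\[
e_u(H)+2e_d(H)\le\lambda_{k,L}\frac{n^k}{k!}.
\]
\end{theorem}

The case $L=1$ is the setting of \cite{DMZ}. That paper defines a finite family $\cF_k$ of $k$-PDGs, recalled in Section~\ref{ss:dmz}. It lets $\pi(\cF_k,\theta)$ be the limit of the maximum of $(e_u+\theta e_d)/\binom nk$ over $\cF_k$-free $k$-PDGs on $n$ vertices, and asks for the largest $\theta$ with $\pi(\cF_k,\theta)=1$. The answer is $2$ for $k=2$ and at least $1.909$ for $k=3$ \cite{DMZ}, and it is at least $1+1/\sqrt2$ for $k\ge4$ \cite{BDLMZ}. Our method gives the exact value.

\begin{theorem}\label{thm:dmz}
For all $k\ge2$ and $\theta\ge1$ we have $\pi(\cF_k,\theta)=\max\{1,\theta(1-1/k)^{k-1}\}$.
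\end{theorem}

\begin{rem}
We do not treat the critical windows $m=\Theta(n^{k-1+1/L})$ or the range $m\le n^{k-1+o(1)}$, and for $L=1$ we prove only the count. For $k\ge3$ the range $n\ll m\ll n^{k-1}$ behaves differently; see Remark~\ref{rem:below}.
\end{rem}

\subsection{Outline}
The paper has three parts. From now on $k$ and $L$ are fixed, $\lambda_L=\lambda_{k,L}$, and implied constants may depend on $k$ and $L$.

\smallskip
\emph{Part I. The Tur\'an problem.} Section~\ref{s:turan} proves Theorems~\ref{thm:turan} and~\ref{thm:dmz}.

\smallskip
\emph{Part II. Counting.} Section~\ref{s:tools} states the two results that we quote. Sections~\ref{s:upper} and~\ref{s:lower} prove the upper and lower bounds of Theorem~\ref{thm:count}.

\smallskip
\emph{Part III. Stability.} Section~\ref{s:stab} shows that nearly extremal $k$-PDGs are close to layered. Section~\ref{s:signs} recovers the signs of the literals and proves Theorem~\ref{thm:structure}.

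\section{A family of Tur\'an density problems}\label{s:turan}

\subsection{The constants}

\begin{lemma}\label{lem:constants}
The maximum of $\Lambda_{L,\eps}$ is attained by a distribution supported on $[0,(L+\eps)/2]$. The sequence $\lambda_{k,L}$ is strictly increasing in $L$, starts at $1$, and tends to $2$. Also $\lambda_{2,L}=2L/(L+1)$ and $\lambda_{k,2}=2(1-\frac1{2k-1})^{k-1}$.
\end{lemma}

\begin{proof}
If $w_{L,\eps}(u)>0$ and $u$ has an entry $j>(L+\eps)/2$, then the other entries sum to less than $j-1$. So lowering $j$ by one does not decrease $w_{L,\eps}$. This gives the first claim, and also $\lambda_1=\max\{1,2(1-1/k)^{k-1}\}=1$. If $\mu$ is uniform on $\{1,k,\dots,k^{r}\}$, then a dominant entry exists with probability $1-O(1/r)$. Hence $\lambda_L\to2$.

Let $(\eps,\mu)$ attain $\lambda_L$, with $\mu$ supported on $[0,(L+\eps)/2]$. If $\mu(0)=0$, then subtracting $1$ from all heights and taking $\eps=0$ does not decrease the value. So assume $\mu(0)>0$. If $\eps=1$, then $\Lambda_{L+1,0}(\mu)=\lambda_L+\mu(0)^k>\lambda_L$. If $\eps=0$ and the sum of the heights equals $L$ with positive probability, then again $\Lambda_{L+1,0}(\mu)>\lambda_L$. In the remaining case, the largest height $t$ in the support satisfies $2t<L$. For tuples in the support, raising one entry from $t$ to $t+1$ never decreases $w_{L+1,0}$, and it increases it at $(t,t,0,\dots,0)$. Moving a little mass from $t$ to $t+1$ therefore gives $\lambda_{L+1}>\lambda_L$.

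For $k=2$ and $\mu$ supported on $[0,(L+\eps)/2]$,
\[
\Lambda_{L,\eps}(\mu)=2-\sum_j\mu(j)^2-\eps\mu(0)^2-\mu\bigl(\tfrac{L+\eps}2\bigr)^2,
\]
where the last term is $0$ if $L+\eps$ is odd. By Cauchy--Schwarz, the maximum is $2-2/(L+1)$ for both values of $\eps$.

Finally let $L=2$, $k\ge3$, and $a=\mu(1)=1-\mu(0)$. Then $\Lambda_{2,0}=(1-a)^{k-1}(1+(2k-1)a)$. Its maximum, at $a=1/(2k-1)$, is the stated value, which exceeds $2e^{-1/2}$. With $z=ka/(1-a)$, if $\Lambda_{2,1}>1$ then $\Lambda_{2,1}\le1+(z-1-z^3/27)(1+z/3)^{-3}\le2/\sqrt3<2e^{-1/2}$.
\end{proof}

\subsection{The last seed}
Let $H$ be an $L$-shallow $k$-PDG on a set $V$ of $n$ vertices. Let $\wt(e)$ be $0$, $1$, or $2$ according as $e$ is a non-edge, an undirected edge, or a directed edge. Tuples with a repeated vertex have weight $0$. Let $v_1,v_2,\dots$ be independent uniform elements of $V$, and put $\mathbf e=(v_1,\dots,v_k)$. Theorem~\ref{thm:turan} says that $\EE\wt(\mathbf e)\le\lambda_L$.

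Let $A(X)$ be the set of vertices that have a nontrivial derivation from $X$, and let $\cl(X)=X\cup A(X)$. Substituting derivations for leaves shows that
\begin{equation}\label{eq:trans}
Y\subset\cl(X)\quad\Longrightarrow\quad A(Y)\subset A(X).
\end{equation}
Every nontrivial derivation contains a \emph{bottom edge}, whose tail vertices are all derived trivially. In particular it has at least $k-1$ distinct leaves.

\begin{defn}
A \emph{seed} is either the tail of a directed edge, or an undirected edge $X$ with $X\cap A(X)=\emptyset$.
\end{defn}

\begin{lemma}\label{lem:seeds}
\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is contained in an edge, then every derivation from $X$ has size at most $\lceil L/2\rceil$, and no nontrivial derivation of a vertex $x$ from $X$ has $x$ as a leaf.
\item Every seed $X$ is disjoint from $A(X)$. If $X$ and $Y$ are seeds with $X\subset\cl(Y)$ and $Y\subset\cl(X)$, then $X=Y$.
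\item Every edge $e$ contains a seed $Y$ with $e\subset\cl(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A derivation of size $s\ge1$ gives a refutation of size $2s-1$ on its top edge, so $2s-1\le L$. A nontrivial derivation of $x$ with leaf $x$ could be substituted into itself indefinitely.

(b) If $|X|=k-1$, then every nontrivial derivation from $X$ has all of $X$ as leaves, so $X\cap A(X)=\emptyset$ by (a). In the second claim, \eqref{eq:trans} gives $A(X)=A(Y)$, and so $X\subset Y\subset X$.

(c) This is clear if $e$ is directed or is a seed. Otherwise some $x\in e$ lies in $A(e)$. By (a) it has a nontrivial derivation from $Y=e\setminus\{x\}$, and $Y$ is the tail of a bottom edge.
\end{proof}

For a seed $X$, the \emph{$X$-word} is obtained from $v_1,v_2,\dots$ by replacing every term outside $A(X)$ by a blank. We say that $X$ \emph{occurs} if the terms under the first $|X|$ blanks are the elements of $X$, in some order. In that case let $t_X$ be the position of the last of these blanks, so that $v_1,\dots,v_{t_X}\in\cl(X)$.

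If $X$ and $Y$ both occur and $t_X\le t_Y$, then $X\subset\cl(Y)$. By Lemma~\ref{lem:seeds}(b), distinct seeds therefore occur at distinct times. If any seed occurs, let $X^*$ be the one for which $t_X$ is largest. We call it the \emph{last seed}.

\begin{lemma}\label{lem:last}
If no seed occurs, then $\wt(\mathbf e)=0$. If $X$ is a seed with $\PP(X^*=X)>0$, then conditionally on $X^*=X$ the following hold.
\begin{enumerate}[(a)]
\item The $X$-word has its unconditional distribution. The first $|X|$ blanks cover a uniformly random ordering of $X$, independent of the word.
\item If $|X|=k-1$ and the $X$-word begins with $k$ blanks, then $\wt(\mathbf e)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mathbf e$ is an edge, then the seed $Y\subset\mathbf e$ given by Lemma~\ref{lem:seeds}(c) occurs. This proves the first claim. It also proves (b): in that situation $X\subset\mathbf e\subset\cl(Y)$ and $\mathbf e\not\subset\cl(X)$, so $Y\ne X$ and $Y$ would occur later than $X$.

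For (a), let $\mathbf b$ be the subsequence of terms outside $A(X)$. It consists of independent uniform elements of $V\setminus A(X)$, and it is independent of the $X$-word. We have $X^*=X$ if and only if $X$ occurs and no seed $Y\ne X$ with $X\subset\cl(Y)$ occurs. Every such $Y$ has $A(Y)\supset A(X)$, so its occurrence is determined by $\mathbf b$. Moreover, if $X$ occurs, then $Y$ occurs exactly when the terms of $\mathbf b$ after the first $|X|$, with those in $A(Y)$ deleted, begin with an ordering of $Y\setminus X$. Thus the event $X^*=X$ depends only on $\mathbf b$, and it is invariant under permutations of the first $|X|$ terms of $\mathbf b$.
\end{proof}

Put $\val(X)=\EE[\wt(\mathbf e)\mid X^*=X]$. Then
\begin{equation}\label{eq:decomp}
\EE\wt(\mathbf e)=\sum_X\PP(X^*=X)\val(X),
\end{equation}
and it remains to bound the value of each seed.

\subsection{Heights}
Fix a seed $X$. For $y\in A(X)$ let $h(y)$ be the largest size of a derivation of $y$ from $X$, and put $h=0$ outside $A(X)$. Every edge $e\subset\cl(X)$ has $h(e)\le L$. If $e$ is directed, then its head lies in $A(X)$ and has dominant height.

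Suppose first that $|X|=k-1$. Put $f_X=h$ and $\eps_X=1$. Every edge in $\cl(X)$ meets $A(X)$. Together with Lemma~\ref{lem:last}(b), this shows that on the event $X^*=X$,
\begin{equation}\label{eq:pointwise}
\wt(\mathbf e)\le w_{L,\eps_X}\bigl(f_X(v_1),\dots,f_X(v_k)\bigr).
\end{equation}
By Lemma~\ref{lem:last}(a) the heights on the right are independent and identically distributed. Hence $\val(X)\le\lambda_L$.

Now suppose that $|X|=k$. We would like the bound $h(e)\le L-1$, but shallowness gives it only for full refutations. Say that $y\in A(X)$ \emph{misses} $x\in X$ if no derivation of $y$ of size $h(y)$ has $x$ as a leaf. A vertex misses at most one element of $X$. Call it \emph{thin} if it misses one, and \emph{thick} otherwise. An edge $e\subset\cl(X)$ is \emph{degenerate} if some $x\in X\setminus e$ is missed by every vertex of $e\cap A(X)$.

\begin{lemma}\label{lem:degenerate}
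Let $e\subset\cl(X)$ be an edge.
\begin{enumerate}[(a)]
\item If $e$ is not degenerate, then there is a full refutation from $X$ of size $h(e)$. In particular $h(e)\le L-1$.
\item If $e$ is directed, its head $y$ is thin, and $2h(y)=h(e)+1$, then $e$ is degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a largest derivation of each vertex of $e$, and suppose that some $x\in X$ is not a leaf. Then $x\notin e$, so some $y\in e\cap A(X)$ has a largest derivation with leaf $x$. Use this derivation for $y$ instead. If some $x'\in X$ is now not a leaf, then the derivations of the other $k-1$ vertices of $e$ avoid both $x$ and $x'$. They are therefore trivial, which puts $k-1$ distinct vertices in $X\setminus\{x,x'\}$. This is impossible.

(b) Any choice of largest derivations for the tail of $e$ gives a largest derivation of $y$. So none of them has a leaf at the vertex missed by $y$.
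\end{proof}

Let $J=\lceil L/2\rceil$. The \emph{type} of a vertex is $0$ if it lies outside $A(X)$, is $j$ if it is thin of height $j$, and is $j^+$ if it is thick of height $j$. Here $1\le j\le J$. For a $k$-tuple $u$ of types with total height $\sigma$ and with $r$ nonzero entries, put $\tau(u)=r/k$ if $u$ has no thick entry and $\tau(u)=0$ otherwise. Define $W=W_1+W_2$, where $W_1(u)$ is $1$, $\tau(u)$, or $0$ according as $\sigma<L$, $\sigma=L$, or $\sigma>L$, and
\[
W_2(u)=
\begin{cases}
0&\text{if $\sigma>L$ or no entry has dominant height,}\\
\tau(u)&\text{if $\sigma\le L$ and some thin entry has height $(\sigma+1)/2$,}\\
W_1(u)&\text{otherwise.}
\end{cases}
\]
Condition on $X^*=X$ and on the $X$-word, and let $u$ be the tuple of types of $\mathbf e$. The blanks of $\mathbf e$ cover a uniformly random $(k-r)$-subset of $X$, which omits a given element with probability $r/k$. So $\mathbf e$ is a degenerate edge with probability at most $\tau(u)$. By Lemma~\ref{lem:degenerate}, $\mathbf e$ is an edge with probability at most $W_1(u)$, and a directed edge with probability at most $W_2(u)$.

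For a distribution $\nu$ on types, let $\Phi(\nu)$ be the mean of $W$ on $k$ independent samples from $\nu$. If $\nu_X$ is the law of the type of a uniform vertex, we have shown that
\begin{equation}\label{eq:phi}
\val(X)\le\Phi(\nu_X).
\end{equation}

\subsection{Rounding the types}
A \emph{rounding} of a tuple of types leaves $0$ unchanged, replaces each $j^+$ by $j$, and either \emph{keeps} each thin entry $j$ or \emph{lowers} it to $j-1$. We use two facts.
\begin{enumerate}[(R1)]
\item If $u$ has a thick entry, then $W(u)\le w_{L,0}(u')$ for every rounding $u'$. Indeed, $W(u)>0$ forces $\sigma<L$. If $W_2(u)>0$, then the dominant entry is thick or exceeds the sum of the others by at least $2$.
\item Lower every thin entry of $u$. If $W_1(u)>0$, then the new sum is less than $L$. If $W_2(u)>0$ and the dominant entry is not of type $1$, then it stays dominant. Indeed, if it is thin and exceeds the sum of the others by exactly $1$, then another entry is thin as well.
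\end{enumerate}
For a seed $X$ of size $k$, put $\eps_X=0$, and let $f_X$ equal $h-1$ on thin vertices and $h$ elsewhere. By (R2), if $X^*=X$ and $\mathbf e$ has no vertex of type $1$, then \eqref{eq:pointwise} holds, and the head of $\mathbf e$ (if there is one) is dominant for $f_X$.

\begin{lemma}\label{lem:rounding}
Every distribution $\nu$ on types satisfies $\Phi(\nu)\le\lambda_L$. The inequality is strict if $\nu(1)>0$.
\end{lemma}

\begin{proof}
If $\nu(1)=0$, this follows from (R2). So if the lemma fails, then $\Phi$ has a maximizer $\nu$ with $\Phi(\nu)\ge\lambda_L$ and $a:=\nu(1)>0$. Put $z=\nu(0)$. If $L=1$, then $\Phi(\nu)=z^k+2az^{k-1}<1$, a contradiction.

For $L\ge2$ we round the entries independently at random, by a rule that depends only on the type. The rounded entries are then independent with a common law $\mu$. We show that $\Lambda_{L,0}(\mu)>\Phi(\nu)$, which is again a contradiction. By (R1), tuples with a thick entry can be ignored.

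\emph{Case $k=2$.} Keep each thin entry with probability $1/2$, except that $J$ is always lowered when $L$ is odd. The difference $\EE w_{L,0}(u')-W(u)$ vanishes except at the following pairs, taken in either order:
\[
\begin{array}{c|cccc}
&(j,j),\ 1\le j<J&(J,J)&(j,j+1),\ 1\le j<J-1&(J-1,J),\ J\ge2\\ \hline
L\text{ even}&1/2&1/4&-1/4&-1/4\\
L\text{ odd}&1/2&1&-1/4&-1/2
\end{array}
\]
Put $a_j=\nu(j)$, except that $a_J=2\nu(J)$ when $L$ is odd. Then
\[
\Lambda_{L,0}(\mu)-\Phi(\nu)\ge\frac14\Bigl(a_1^2+\sum_{1\le j<J}(a_j-a_{j+1})^2\Bigr)>0 .
\]

\emph{Case $k\ge3$.} We first show that the thin type $k$ has mass
\begin{equation}\label{eq:apriori}
\nu(k)\le z+\frac a{k-1}.
\end{equation}
Assume $\nu(k)>0$, so that $2k-1\le L$. Since $\nu$ is a maximizer and $W$ is symmetric, changing the first entry of a random tuple from $0$ to $k$ does not decrease the mean of $W$. This change never increases $W_1$, and it increases $W_2$ only when the new entry is dominant. Let
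\[
q=\sum_{u''}\nu^{\otimes(k-2)}(u'')\,W_2(k,0,u''),
\]
where $u''$ runs over the $(k-2)$-tuples of total height less than $k$. Taking $u''=(1,\dots,1)$ shows that $q\ge a^{k-2}$.

Consider the other $k-1$ entries when the new entry is dominant. The cases in which they include a $0$ contribute at most $(k-1)zq$ to the mean gain. If they include no $0$, then they all have height $1$, and they contribute only if all are thin. So the mean gain is at most $(k-1)zq+a^{k-1}$. On the other hand, suppose that one of the other entries is $k$ and the rest have total height less than $k$. Then the change makes $W_2$ zero, so the mean loss is at least $(k-1)\nu(k)q$. This proves \eqref{eq:apriori}.

Now keep each entry $1$ with probability $1/k$, and lower all other thin entries. Let $u$ have no thick entry and $r$ nonzero entries. Let $P_1$ be the probability that the rounded sum is less than $L$. Let $P_2$ be the probability that, in addition, the rounded tuple has a dominant entry. Thus $\EE w_{L,0}(u')=P_1+P_2$.
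\begin{itemize}
\item If $W_1(u)>0$, then $P_1=1$ unless $\sigma=L$ and all nonzero entries are $1$. In that case $P_1=1-k^{-r}$ and $W_1=r/k$. So $P_1\ge W_1$, apart from a possible deficit of $k^{-k}$ at $(1,\dots,1)$.
\item At $(1,0,\dots,0)$ and its permutations, $P_2=1/k=W_2$. If $W_2(u)>0$ and the dominant entry is $j\ge2$, then $P_2=1$ unless the other nonzero entries are exactly $j-1$ ones. In that case $P_2=1-k^{-(j-1)}$ and $W_2=j/k$. So $P_2\ge W_2$, apart from a deficit of $k^{-(k-1)}$ at $(k,1,\dots,1)$ and its permutations.
\item If $u$ consists of $r\ge2$ ones and $k-r$ zeros, then $W_2=0$ and $P_2=\frac rk(1-\frac1k)^{r-1}$.
\end{itemize}
Put $\kappa=a/k$. The last item, for $r=k-1$ and $r=k$, gives a total surplus of
\[
k(z+\kappa)\bigl((k-1)\kappa\bigr)^{k-1}\ge4k(z+\kappa)\kappa^{k-1}.
\]
By \eqref{eq:apriori}, the total deficit is at most $\kappa^k+k\nu(k)\kappa^{k-1}\le\kappa^k+k(z+\tfrac32\kappa)\kappa^{k-1}$, which is strictly smaller.
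\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We saw that $\val(X)\le\lambda_L$ for seeds of size $k-1$. For seeds of size $k$ the same bound follows from \eqref{eq:phi} and Lemma~\ref{lem:rounding}. Now apply \eqref{eq:decomp}.
\end{proof}

\subsection{The problem of Dong, Mani, and Zhao}\label{ss:dmz}
The family $\cF_k$ consists of the minimal $k$-PDGs, under deleting edges and vertices and forgetting directions, among those built as follows. Start with an edge $e_0$. Add at most $k$ directed edges with distinct new heads and with tails inside $e_0$ (inside its tail, if $e_0$ is directed). Finish in one of two ways. Either add an undirected edge on an unused $k$-subset of the existing vertices, or add a directed edge with a new head whose tail consists of existing vertices and contains an earlier head.

\begin{proof}[Proof of Theorem~\ref{thm:dmz}]
The lower bound comes from two $\cF_k$-free examples in \cite{DMZ}. One is the complete undirected $k$-graph. In the other, a set $A$ of about $n/k$ vertices is fixed, and every $k$-set with exactly one vertex in $A$ is directed towards that vertex.

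Let $H$ be $\cF_k$-free. By the removal lemma (Theorem~\ref{thm:removal}), after deleting $o(n^k)$ edges we may assume that none of the $k$-PDGs built above has a homomorphism to $H$. Here a homomorphism sends edges to edges, and directed edges to directed edges with corresponding heads.

We claim that $H$ is now $1$-shallow. A derivation of size at least $2$ from an edge contains one in which the tail vertices have derivations of size at most $1$, not all trivial. This is an image of a $k$-PDG with the second kind of last edge. If all derivations have size at most $1$, then a refutation of size at least $2$, or a full one of size $1$, is an image of a $k$-PDG with the first kind of last edge.

Give directed edges the weight $\theta_k=(1-1/k)^{-(k-1)}$, which is at most $k$. Lemma~\ref{lem:last} and \eqref{eq:decomp} still apply. Let $X$ be a seed and put $a=|A(X)|/n$. An edge inside $\cl(X)$ has at most one vertex in $A(X)$. So if $|X|=k-1$, then $\val(X)\le\theta_kka(1-a)^{k-1}\le1$. If $|X|=k$, then every edge inside $\cl(X)$ that meets $A(X)$ is degenerate, so $\val(X)\le(1-a)^k+\theta_ka(1-a)^{k-1}\le1$. Hence $\pi(\cF_k,\theta_k)\le1$, and therefore $\pi(\cF_k,\theta)\le\max\{1,\theta/\theta_k\}$.
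\end{proof}

\begin{rem}
In \cite[Section 2.1]{DMZ} it is conjectured that $\pi(\vec T_k,\theta_k)=1$, where $\vec T_k$ is a particular member of $\cF_k$ with three edges on $k+1$ vertices, one of them directed. This stronger statement fails for $k\ge3$. In the second example above, add all $k$-subsets of $A$ as undirected edges. Each shares at most one vertex with each old edge, so no copy of $\vec T_k$ appears. The weighted density becomes $1+k^{-k}+o(1)$.
\end{rem}

\section{Hypergraph tools}\label{s:tools}

\subsection{Containers}
For a hypergraph $\cH$, let $\Delta_j(\cH)$ be the largest number of edges containing a given set of $j$ vertices. The container method is due to Balogh, Morris, and Samotij~\cite{BMS15} and to Saxton and Thomason~\cite{ST15}. The following is \cite[Theorem 2.2]{BMS15}, applied to the family of vertex sets that span at least a $\delta$ fraction of the edges.

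\begin{theorem}\label{thm:containers}
For all $\ell\ge1$ and $c,\delta>0$ there is a constant $C$ with the following property. Let $\cH$ be an $\ell$-uniform hypergraph with at least one edge. Let $p\in(0,1)$ satisfy $\Delta_j(\cH)\le cp^{j-1}e(\cH)/v(\cH)$ for $1\le j\le\ell$. Then every independent set $I$ has a subset $S$ with $|S|\le Cp\,v(\cH)$ and $I\setminus S\subset G(S)$, where $G(S)$ is a vertex set that depends only on $S$ and spans fewer than $\delta e(\cH)$ edges.
\end{theorem}

\subsection{Removal}
We use the hypergraph removal lemma of Gowers and of Nagle, R\"odl, Schacht, and Skokan, in the partite form given by Tao~\cite[Section 1]{Tao06}.

\begin{theorem}\label{thm:removal}
Let $E$ be a family of $k$-subsets of a finite set $U$. For every $\eta>0$ there is $\delta>0$ with the following property. Let $|V|=n$, and for each $e\in E$ let $R_e$ be a set of maps $e\to V$. Suppose that at most $\delta n^{|U|}$ maps $U\to V$ restrict to an element of $R_e$ for every $e\in E$. Then one can delete at most $\eta n^k$ elements from each $R_e$ so that no such map remains.
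\end{theorem}

\section{An upper bound using containers}\label{s:upper}

\subsection{From formulae to $k$-PDGs}
Let $G$ be a formula and $X$ a set of variables. Both literals on each variable of $X$ have a trivial derivation from $X$. A nontrivial derivation of a literal $z$ from $X$ consists of a clause of $G$ containing $\ol z$ and derivations of its other $k-1$ literals. A refutation consists of a clause and derivations of all its literals. Sizes and leaves are defined as before. A refutation is full if every variable of $X$ appears in a leaf. A refutation of size $s$ has $k+(k-2)s$ leaves, counted with multiplicity.

Put $M=3k^2L$.

\begin{defn}[Shallow formula]
A formula is \emph{$L$-shallow} if, for the variable set $X$ of any clause, no refutation from $X$ has size in $[L+1,M]$, and no full refutation from $X$ has size $L$.
\end{defn}

\begin{lemma}\label{lem:type}
In an $L$-shallow formula $G$, two distinct clauses on the same variables differ in exactly one literal. Define a $k$-PDG $H_G$ as follows. A $k$-set carrying one clause is an undirected edge. A $k$-set carrying two clauses is a directed edge, whose head is the variable at which they differ. Then $H_G$ is $L$-shallow, and so $|G|\le\lambda_Ln^k/k!$.
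\end{lemma}

\begin{proof}
Suppose that $Q$ and $Q'$ have the same variable set $X$, with $z_1,z_2\in Q$ and $\ol z_1,\ol z_2\in Q'$. Taking all other literals as leaves, $Q$ derives $\ol z_1$ from $z_2$, and $Q'$ derives $z_2$ from $\ol z_1$. So there are refutations from $X$ of every even size, a contradiction. It follows that each $k$-set carries at most two clauses, and that $|G|=e_u(H_G)+2e_d(H_G)$.

A refutation in $H_G$ lifts to a refutation in $G$ with the same size and the same leaf variables. To see this, work from the root downwards: a directed edge carries a clause deriving either literal on its head.

So it suffices to show that if $H_G$ is not $L$-shallow, then it has an offending refutation of size at most $M$. A refutation of size greater than $M$ contains a derivation of size greater than $L$. A smallest such derivation has size $s\le1+(k-1)L$, and it yields a refutation of size $2s-1\in[L+1,M]$. The last claim follows from Theorem~\ref{thm:turan}.
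\end{proof}

The map $G\mapsto H_G$ is the one introduced in \cite{DMZ}.

\subsection{Obstructions}

\begin{defn}
An \emph{obstruction} is a formula $\{C,D_1,\dots,D_s,Q\}$ with $s\le k(M+1)$ of the following form.
\begin{itemize}
\item The literals $z_1,\dots,z_s$ are on distinct variables outside $C$.
\item The clause $D_i$ consists of $\ol z_i$ and $k-1$ literals from $C\cup\{z_1,\dots,z_{i-1}\}$.
\item The clause $Q$ consists of $k$ literals from $C\cup\{z_1,\dots,z_s\}$.
\item Each $z_i$ lies in exactly one clause.
\item Either $s\ge L+1$, or $s=L$ and every literal of $C$ lies in some other clause.
\end{itemize}
\end{defn}

An assignment that satisfies $C$ and none of the $D_i$ makes $z_1,\dots,z_s$ true, and so it satisfies $Q$. Hence a minimal formula contains no obstruction. Up to renaming variables, there are finitely many obstructions.

A \emph{homomorphism} of formulae is a map of variables that sends each clause to a clause, preserving signs.

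\begin{lemma}\label{lem:unfold}
If no obstruction has a homomorphism to $G$, then $G$ is $L$-shallow.
\end{lemma}

\begin{proof}
Take an offending refutation from the variable set of a clause $C$. Replace each leaf that is the negation of a literal of $C$ by its derivation of size $1$ through $C$. All leaves are now literals of $C$, and the size is at most $k(M+1)$. If any leaf was replaced, then the size is at least $L+1$. Giving each nontrivial step its own new variable produces an obstruction with a homomorphism to $G$.
\end{proof}

\begin{lemma}\label{lem:density}
Any $t\ge1$ clauses of an obstruction involve at least $k+(t-1)L/(L+1)$ variables. In particular, no two of its clauses have the same variable set.
\end{lemma}

\begin{proof}
Let $F$ be the set of these clauses, listed in the order $C,D_1,\dots,D_s,Q$. The first clause has $k$ variables, and each later $D_i$ brings in the variable of $z_i$. So $F$ has at least $k+t-1$ variables, except in one situation: $t\ge2$, $Q\in F$, and no other variable is brought in after the first clause. Then $F$ has $k+t-2$ variables, and we must show that $t-2\ge L$.

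Call $D_j$ a child of the clause containing $z_j$. This makes $D_1,\dots,D_s,Q$ a tree with root $Q$. The variable of $z_j$ appears only in $D_j$ and its parent. So $F$ contains all children of each of its clauses other than the first. If the first clause is $C$, then $F$ is the whole obstruction and $t-2=s\ge L$.

Otherwise the first clause is some $D_i$, and every literal of $C$ that appears in $F$ appears in $D_i$. If $D_i$ has no child, then $F$ consists of all clauses but $C$. In this case some literal of $C$ lies in no other clause, so $t-2=s-1\ge L$. If $D_i$ has a child, then at most $k-2$ literals of $C$ appear in $F$, so $Q$ has at least two children. A branch at $Q$ that avoids $D_i$ lies entirely in $F$, and it contains a clause with $k-1$ literals of $C$. This is a contradiction.
\end{proof}

\subsection{Counting inside the containers}

\begin{prop}\label{prop:containers}
For every $\eta>0$ there is a constant $K$ such that the following holds for large $n$. To each minimal formula $F$ one can assign a set $S\subset F$ and a formula $G\supset F\setminus S$, its \emph{container}, so that:
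\begin{enumerate}[(a)]
\item $|S|\le Kn^{k-1+1/(L+1)}$;
\item each $S$ is assigned together with at most $K^{|S|}$ different containers;
\item each container can be made $L$-shallow by deleting at most $\eta N$ clauses.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be an obstruction with $v$ variables. Let $\cH_O$ be the hypergraph whose vertices are the $2^kN$ clauses and whose edges are the images of $O$ under injective maps of variables. It has $\Theta(n^v)$ edges. With $p=n^{-L/(L+1)}$, Lemma~\ref{lem:density} gives $\Delta_j(\cH_O)=O(p^{j-1}n^{v-k})$.

A minimal formula $F$ is independent in $\cH_O$. So Theorem~\ref{thm:containers}, with a small constant $\delta$, gives $S_O\subset F$ of size $O_\delta(pn^k)$ and a formula $G(S_O)\supset F\setminus S_O$. Let $S$ be the union of the sets $S_O$ and $G$ the intersection of the formulae $G(S_O)$, taken over the finitely many obstructions. Then (a) and (b) hold.

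Each $O$ has $O(\delta n^v+n^{v-1})$ homomorphisms to $G$. If $\delta$ is small enough, Theorem~\ref{thm:removal} lets us destroy all of them, for every $O$, by deleting at most $\eta N$ clauses. Lemma~\ref{lem:unfold} now gives (c).
\end{proof}

Assume \eqref{eq:range}, so that $|S|\le s_0$ for some $s_0=o(m)$, and $m=o(N)$. Consider a class of minimal formulae with at most $m$ clauses, and let $b\ge1$ be a constant. Suppose that for each container $G$ and each $t\le m$, at most $b^mN^t/t!$ subsets of $G$ of size $t$ arise as $F\setminus S$ with $F$ in the class. Then the size of the class is at most
\begin{equation}\label{eq:count}
\sum_{s\le s_0}K^s\binom{2^kN}s\sum_{t\le m-s}b^m\frac{N^t}{t!}
\le(m+1)b^m\frac{N^m}{m!}\sum_{s\le s_0}\frac{(2^kKm)^s}{s!}=e^{o(m)}b^m\binom Nm .
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:count}]
By Lemma~\ref{lem:type}, every container has at most $(\lambda_L+2\eta)N$ clauses when $n$ is large. So \eqref{eq:count} applies, with $b=\lambda_L+2\eta$, to the class of all minimal formulae with at most $m$ clauses. Here $\eta>0$ is arbitrary. Every function with a formula of at most $m$ clauses has a formula in this class.
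\end{proof}

\section{A lower bound}\label{s:lower}

Let $G$ be an $L$-layered formula with $(\lambda_L+o(1))N$ clauses, given by $f$ and $\eps$, with no variables replaced by their negations. Each clause $C$ has at most one negated variable. Write $C^+$ for the set of its other variables. We show that a random sparse subformula of $G$ becomes minimal after a few deletions. The witnesses extend those of \cite[Section 5]{DMZ}, where one round of deductions was enough.

\begin{defn}
A \emph{collision} in $F\subset G$ consists of the following.
\begin{itemize}
\item A set $S$, which is either any set of $k-1$ variables or the variable set of a monotone clause $C\in F$.
\item Non-monotone clauses $D_1,\dots,D_s\in F$, with $s\ge0$, whose negated variables $y_1,\dots,y_s$ are distinct and outside $S$, and which satisfy $D_i^+\subset S\cup\{y_1,\dots,y_{i-1}\}$.
\item A clause $Q\in F$, different from the clauses above, with all its variables in $S\cup\{y_1,\dots,y_s\}$.
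\end{itemize}
We call $F$ \emph{clean} if it has no collision.
\end{defn}

\begin{lemma}\label{lem:clean}
Clean formulae are minimal, and distinct clean formulae define distinct functions.
\end{lemma}

\begin{proof}
Identify an assignment with its set of true variables, and let $F$ be clean. To \emph{close} a set $Z$, repeatedly add to it the negated variable of any non-monotone $D\in F$ with $D^+\subset Z$.

Fix $C\in F$, and let $Y$ be the result of closing $C^+$, using $C$ first if it is not monotone. Every clause $D\in F$ with $D^+\subset Y$ has all its variables in $Y$. Since $F$ is clean, $D$ is either $C$ or the clause that added some variable to $Y$. Put $Y_0=Y$ if $C$ is monotone, and $Y_0=Y\setminus\{y\}$ if $C$ contains $\ol y$. Then $Y_0$ is a witness to $C$.

Suppose that a clean formula $F'$ defines the same function and that $C\notin F'$. Then $Y_0$ satisfies some $Q\in F'$, and $Q\ne C$. If $C^+\not\subset Q^+$, close $Q^+$ in $F$. This adds no variable of $C^+$, so it never uses $C$, and the result stays inside $Y_0$. The result therefore satisfies $Q$ and no clause of $F$. If $C^+\subset Q^+$, then $C$ is not monotone and $\ol y\notin Q$. So $Y$ satisfies $Q$ and no clause of $F$. Both cases are contradictions. Hence $F\subset F'$, and by symmetry $F=F'$.
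\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:count}]
Call a collision \emph{reduced} if each $y_i$ appears in a later clause and, when $|S|=k$, each variable of $S$ appears in one of $D_1,\dots,D_s,Q$. Any collision can be made reduced by discarding unneeded clauses $D_i$, and then, if necessary, discarding $C$ and one variable of $S$.

Consider a reduced collision. Start from the variables of $Q$, as a multiset, and repeatedly replace some $y_i$ by the elements of $D_i^+$. Each step lowers the total height by at least $1$. Every $y_i$ is replaced at least once, so $s\le f(Q)\le L$. If $|S|=k$, then every variable of $S$ is present at the end, so $s\le f(Q)-f(S)\le L-1$.

Choose $m'$ clauses of $G$ uniformly at random, where $m\le m'\le2m$, and put $p=2m/|G|$. Any $t$ given clauses are all chosen with probability at most $p^t$. By \eqref{eq:range}, $np\ge1$ for large $n$ and $(np)^L=o(n)$. So the expected number of reduced collisions is
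\[
O\Bigl(\sum_{s\le L}n^{k-1+s}p^{s+1}+\sum_{s\le L-1}n^{k+s}p^{s+2}\Bigr)=O\Bigl(m\frac{(np)^L}n\Bigr)=o(m).
\]
Hence for some $m'=(1+o(1))m$, at least half of the $m'$-subsets of $G$ have at most $m'-m$ reduced collisions. Each of these contains a clean formula with $m$ clauses. By double counting, the number of clean formulae with $m$ clauses is at least
\[
\frac12\binom{|G|}{m'}\Big/\binom{|G|-m}{m'-m}=\frac12\binom{|G|}m\Big/\binom{m'}m=(\lambda_L+o(1))^m\binom Nm .
\]
Lemma~\ref{lem:clean} completes the proof.
\end{proof}

\begin{rem}\label{rem:below}
Suppose that $1\ll m\ll n^{k-1}$, and sample instead from all $(k+1)N$ clauses with at most one negated variable. The expected number of pairs of distinct clauses with $D^+\subset C^+$ is $O(m^2/n^{k-1})=o(m)$. When there is no such pair, $C^+$ is a witness to $C$. The same double count gives at least $(k+1-o(1))^m\binom Nm$ minimal formulae. So the base of the exponential jumps from below $2$ to at least $k+1$ as $m$ falls past $n^{k-1}$.
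\end{rem}

\section{Nearly extremal hypergraphs}\label{s:stab}

In the last two sections $L\ge2$. We consider sequences of objects with $n\to\infty$ and pass to subsequences freely. We write ``whp'' for ``with probability $1-o(1)$''. The \emph{status} of a $k$-set records whether it is a non-edge, an undirected edge, or a directed edge, and in the last case which vertex is its head.

Call a seed $X$ \emph{saturated} if there is a full refutation from $X$ of size $L-1+\eps_X$, where $\eps_X=k-|X|$ as before.

\begin{prop}\label{prop:stab}
Let $H$ be an $L$-shallow $k$-PDG with $\EE\wt(\mathbf e)\ge\lambda_L-o(1)$. Along a subsequence, there are $\eps\in\{0,1\}$ and $f\colon V\to\{0,\dots,L-1\}$ such that $A=\{f>0\}$ and $B=\{f=0\}$ both have size $\Omega(n)$, and:
\begin{enumerate}[(a)]
\item all but $o(n^k)$ of the $k$-sets have the same status in $H$ as in $H(f,\eps)$;
\item a uniformly random $(k-\eps)$-subset of $B$ is whp a saturated seed.
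\end{enumerate}
\end{prop}

\subsection{Good seeds}
Every seed has value at most $\lambda_L$. So by \eqref{eq:decomp} there is a sequence $\eta_n\to0$ such that whp $X^*$ exists and has value at least $\lambda_L-\eta_n$. Call a seed \emph{good} if it has positive probability of being last and has value at least $\lambda_L-\eta_n$. The following estimates are uniform over good seeds.

\begin{lemma}\label{lem:good}
Let $X$ be good and let $n$ be large.
\begin{enumerate}[(a)]
\item The set $\{f_X>0\}$ differs from $A(X)$ in $o(n)$ vertices. Given $X^*=X$, whp $\mathbf e$ has the same status in $H$ as in $H(f_X,\eps_X)$.
\item Both $A(X)$ and its complement have size $\Omega(n)$.
\item $X$ is saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|X|=k$, then \eqref{eq:phi}, Lemma~\ref{lem:rounding}, and compactness show that $o(n)$ vertices have type $1$. So for either size of $X$, whp \eqref{eq:pointwise} holds and the head of $\mathbf e$, if there is one, is dominant for $f_X$. The left side of \eqref{eq:pointwise} has mean at least $\lambda_L-o(1)$, and the right side has mean at most $\lambda_L$. Hence they are equal whp.

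(b) We have $\val(X)\le1+2k|A(X)|/n$ and $\lambda_L>1$, so $|A(X)|=\Omega(n)$. If all entries of $u$ are positive, then $w_{L,\eps}(u)\le w_{L-1,0}(u_1-1,\dots,u_k-1)$. So $|A(X)|=n-o(n)$ would give $\val(X)\le\lambda_{L-1}+o(1)$, contrary to Lemma~\ref{lem:constants}.

(c) Some edge $e\subset\cl(X)$ has $f_X(e)=L-1+\eps_X$, since otherwise $\val(X)\le\lambda_{L-1}+o(1)$. If $|X|=k-1$, then largest derivations of the vertices of $e$ give the required refutation. Let $|X|=k$. If $e$ were degenerate, then $h(e)=L-1+|e\cap A(X)|$. Since $h(e)\le L$, the edge $e$ would have a single vertex in $A(X)$, of height $L>\lceil L/2\rceil$, which is impossible. So Lemma~\ref{lem:degenerate}(a) gives a full refutation of size $h(e)=L-1$.
\end{proof}

\begin{lemma}\label{lem:saturated}
If $Y$ is a saturated seed, $X$ is a seed, and $Y\subset\cl(X)$, then $Y\subset X$.
\end{lemma}

\begin{proof}
Suppose that $Y$ meets $A(X)$. In the refutation showing that $Y$ is saturated, replace the leaves in $A(X)$ by derivations from $X$. The size grows by at least $|Y\cap A(X)|$, and it must remain at most $L$. Hence $|Y|=k$, the set $Y\cap A(X)$ is a single vertex $y$, and the new size is $L$. Since $y\notin A(Y)$, the derivation of $y$ has a leaf in $X\setminus Y$. So $|X|=k$ and the new refutation is full, contrary to shallowness.
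\end{proof}

\subsection{Most good seeds generate the same set}
Fix a good seed $X_0$ with $|A(X_0)|$ as large as possible. Put $A=A(X_0)$ and $B=V\setminus A$.

\begin{lemma}\label{lem:same}
Whp, $A(X^*)$ differs from $A$ in $o(n)$ vertices, and $X^*$ consists of the first $k-1$ or the first $k$ terms of the sequence that lie in $B$.
\end{lemma}

\begin{proof}
We first show that for $r\in\{k-1,k\}$, only $o(n^r)$ good seeds of size $r$ meet $A$. Suppose not. Pass to a subsequence along which the density of good seeds with each size and each number of vertices in $B$ converges. Choose $s<r$, with $s$ as small as possible over both values of $r$, such that $\Omega(n^r)$ good seeds have size $r$ and exactly $s$ vertices in $B$. By Lemma~\ref{lem:saturated} no good seed lies inside $A$, so $s\ge1$.

By convexity, the following event has probability $\Omega(1)$. The terms $v_1,\dots,v_{r+2}$ are distinct, $v_1,v_2,v_3\in A$, $v_{r+2}\in B$, and each of the three sets
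\[
Y_i=\{v_i,v_4,v_5,\dots,v_{r+2}\},\qquad i=1,2,3,
\]
is a good seed with $s$ vertices in $B$. On this event, any good seed inside $\{v_1,\dots,v_{r+1}\}$ has fewer than $s$ vertices in $B$, and it meets $A$ because $s\le k-1$. By the choice of $s$, such a seed is present with probability $o(1)$. So with positive probability the event holds and $t_{X^*}\ge r+2$. Then each $Y_i$ lies in $\cl(X^*)$, and hence in $X^*$ by Lemma~\ref{lem:saturated}. This gives $|X^*|\ge r+2>k$, a contradiction.

By Lemmas~\ref{lem:last}(a) and~\ref{lem:good}(b), $t_{X^*}$ is bounded in probability. By what we just proved, it follows that whp $X^*\subset B$. Since $v_1\in\cl(X^*)$, we get $\PP(v_1\in A\cap A(X^*))=|A|/n-o(1)$. By Lemma~\ref{lem:last}(a), the left side equals $\EE|A\cap A(X^*)|/n$, where the intersection is taken to be empty if no seed occurs. So whp $|A\setminus A(X^*)|=o(n)$. By the choice of $X_0$, also whp $|A(X^*)\setminus A|=o(n)$.

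Finally, given $X^*$, the terms in $A(X^*)$ are uniform in that set. So whp all of them up to time $\max\{t_{X^*},k\}$ lie in $A$. This gives the last assertion.
\end{proof}

\subsection{A common height function}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $1\le r\le k$, and let $\mathbf y$ be a uniform element of $A^r$, independent of the sequence. By Lemmas~\ref{lem:last}(a), \ref{lem:good}, and~\ref{lem:same}, whp the following holds. For every $(k-r)$-set $S\subset X^*$, the status of $S\cup\mathbf y$ is its status in $H(f_{X^*},\eps_{X^*})$. This predicted status does not depend on $S$, and its head, if there is one, is in $\mathbf y$.

For $r=1$ the predicted status is whp a directed edge with head $\mathbf y$, because all heights are at most $\lceil L/2\rceil\le L-1$. Let $r\ge2$. Whp $X^*$ contains the first $k-1$ terms in $B$, which are independent and uniform, and $k-r+1\le k-1$. So for a uniformly random $S\in B^{k-r}$, resampling one entry of $S$ whp leaves the status of $S\cup\mathbf y$ unchanged. Resampling the entries one at a time, we see that two independent choices of $S$ whp give the same status.

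Hence for each $r\ge1$ there is a function $\phi_r$ on $A^r$ such that whp the status of $S\cup\mathbf y$ is $\phi_r(\mathbf y)$. Whp $X^*$ is \emph{typical}, meaning that it is good, that $A(X^*)$ differs from $A$ in $o(n)$ vertices, and that for every $r$ its predictions agree with $\phi_r$ on all but $o(n^r)$ tuples.

Pass to a subsequence along which $\PP(|X^*|=k)$ converges. Put $\eps=1$ if the limit is $0$, and $\eps=0$ otherwise. Choose a typical seed $X_1$ of size $k-\eps$ and put $f=f_{X_1}$. The set $\{f>0\}$ differs from $A$ in $o(n)$ vertices. So $H$ agrees with $H(f,\eps)$ on all but $o(n^k)$ of the $k$-sets that meet $A$.

Now condition on $\mathbf e\subset B$, an event of probability $\Omega(1)$. By Lemmas~\ref{lem:same} and~\ref{lem:last}(b), whp one of two things happens. Either $X^*=\mathbf e$ and $\wt(\mathbf e)=1$, or $X^*=\{v_1,\dots,v_{k-1}\}$ and $\wt(\mathbf e)=0$. If $\eps=1$, the second alternative holds whp. If $\eps=0$, the first holds whp, because the mean weight is at least $\lambda_L-o(1)$ in $H$ and at most $\lambda_L$ in $H(f,0)$. Since good seeds are saturated, both (a) and (b) follow.
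\end{proof}

\section{Nearly extremal formulae}\label{s:signs}

The map $G\mapsto H_G$ forgets the signs of the literals. We now recover them.

\begin{prop}\label{prop:signs}
Let $G$ be an $L$-shallow formula with at least $(\lambda_L-o(1))N$ clauses. Then $G$ differs from an $L$-layered formula in $o(n^k)$ clauses.
\end{prop}

It is enough to prove this along a subsequence of an arbitrary such sequence. Apply Proposition~\ref{prop:stab} to $H=H_G$ to obtain $\eps$, $f$, $A$, and $B$. Call $(v,e)$ a \emph{signed pair} if $e$ is an edge and $v$ is a vertex of $e$ other than its head. The clauses on $e$ then all contain the same literal on $v$, which we denote by $z(v,e)$. We must show that this literal essentially depends only on $v$.

\subsection{Signs seen from one seed}

\begin{lemma}\label{lem:local-signs}
For each $(k-\eps)$-set $X\subset B$ and each vertex $v\notin X$ one can choose a literal $z_X(v)$ on $v$ so that the following holds. Let $0\le r\le k-1$, and choose $X$, $v\in V$, and $\mathbf y\in A^r$ uniformly and independently. Then whp every signed pair $(v,e)$ with $e=S\cup\mathbf y\cup\{v\}$ and $S\subset X$ has $z(v,e)=z_X(v)$.
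\end{lemma}

\begin{proof}
Let $A_X$ be the set of $y\in A$ such that every $(k-1)$-subset of $X$ is the tail of an edge with head $y$. By Proposition~\ref{prop:stab}, whp $X$ is a seed and $|A\setminus A_X|=o(n)$, and we assume this. Both literals on each vertex of $A_X$ have derivations of size $1$ from $X$.

\emph{Vertices of $B$.} Call $v\in B\setminus X$ \emph{ambiguous} if both of its literals appear in clauses whose other variables lie in $X\cup A_X$. Then both literals have derivations from $X$ of size between $1$ and $k$. Suppose that there are $\Omega(n)$ ambiguous vertices. By Proposition~\ref{prop:stab}(b), they contain a saturated seed. Lift its refutation to $G$, and replace every leaf by a derivation from $X$ as above. The resulting size lies between $L-1+k$ and $L+k(k+(k-2)L)\le M$, contrary to shallowness. So $o(n)$ vertices are ambiguous. For each other $v\in B\setminus X$, let $z_X(v)$ be the literal that appears, or either literal if neither does.

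\emph{Vertices of $A$.} Call a derivation or refutation from $X$ \emph{inner} if each of its nontrivial steps derives a literal on $A_X$. We claim that inner refutations have size at most $L-1+\eps$.

Suppose that an inner derivation has size greater than $L$, and take a smallest one. Its top clause has derivations of $k-1$ of its literals, of total size between $L$ and $(k-1)L$. The remaining literal has a derivation of size $1$. This gives a refutation of size in $[L+1,M]$, which is impossible. So inner refutations have size at most $kL\le M$, and hence at most $L$.

If $\eps=0$, take an inner refutation of positive size and one of its bottom steps. Some leaf lies outside this step. By the definition of $A_X$, we can replace the step by one that uses all variables of $X$ other than the variable of that leaf. The refutation becomes full and keeps its size. This proves the claim.

For a literal $z$ on $A_X$, let $g(z)\ge1$ be the largest size of an inner derivation of $z$. For $y\in A_X$, let $z_X(y)$ be a literal on $y$ with the smaller value of $g$, and let $f'(y)$ be this value. Put $f'=0$ outside $A_X$, and choose $z_X$ arbitrarily where it is still undefined.

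Let $e\subset X\cup A_X$ be an edge that meets $A_X$ and has no head in $X$. By the claim, $1\le f'(e)\le L-1+\eps$. If a clause on $e$ contains the negation of $z_X(y)$ for some $y\in A_X$, then it derives $z_X(y)$, so $y$ is dominant in $e$ for $f'$. In particular, a head is dominant. Therefore
\begin{equation}\label{eq:signs}
\wt(e)\le w_{L,\eps}\bigl((f'(v))_{v\in e}\bigr).
\end{equation}
Suppose that a signed pair $(y,e)$ with $y\in A_X$ has $z(y,e)\ne z_X(y)$. Then $y$ is dominant without being a head, so $e$ is undirected and \eqref{eq:signs} is strict.

Sample $k$ independent uniform vertices, and replace those in $B$ by distinct random elements of $X$. If all $k$ lie in $B$, give both sides of \eqref{eq:signs} the value $1-\eps$. By Proposition~\ref{prop:stab}(a), for almost every $X$ the inequality \eqref{eq:signs} applies whp, and its left side has mean $\lambda_L-o(1)$. Its right side has mean at most $\lambda_L$. So it is strict with probability $o(1)$. Since $A$ and $B$ have linear size, the lemma follows.
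\end{proof}

\subsection{A common choice of signs}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Choose a vertex $v$ and two $(k-1)$-tuples $R,R'$ of vertices uniformly and independently. We claim that whp, if $(v,R\cup\{v\})$ and $(v,R'\cup\{v\})$ are both signed pairs, then they have the same literal.

Condition on which entries lie in $B$. By symmetry, assume $|R\cap B|\le|R'\cap B|$. We may also assume $|R\cap B|\le k-1-\eps$. Indeed, if $\eps=1$ and $R\subset B$, then whp $R\cup\{v\}$ is a non-edge or has head $v$.

Replace one entry of $R\cap B$ by an independent uniform element of $B$. By Proposition~\ref{prop:stab}(a), whp a signed pair remains a signed pair. The old and new entries in $B$ number at most $k-\eps$, so they extend to a uniformly random set $X$. By Lemma~\ref{lem:local-signs}, whp the literal is unchanged. Repeating this step, we can replace the entries of $R\cap B$ by entries of $R'\cap B$. One more application of Lemma~\ref{lem:local-signs}, with $X\supset R'\cap B$, proves the claim.

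For each $v$, let $p_v^+\ge p_v^-$ be the probabilities, over $R$, of obtaining a signed pair with the more frequent and the less frequent literal on $v$. The claim gives $\EE_v(p_v^-)^2\le\EE_vp_v^+p_v^-=o(1)$, so $\EE_vp_v^-=o(1)$. Negate variables so that the more frequent literal is always positive. Then on all but $o(n^k)$ edges, every signed pair has the positive literal. Together with Proposition~\ref{prop:stab}(a), this shows that $G$ differs in $o(n^k)$ clauses from the layered formula given by $f$ and $\eps$.
\end{proof}

\subsection{The typical formula}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Choose $0<\xi<\gamma$ with $2^{k+1}\xi^{\gamma/2}\le1$. By Proposition~\ref{prop:signs}, there is $0<\eta<\min\{\xi/4,\lambda_L-1\}$ with the following property for large $n$. Every $L$-shallow formula with at least $(\lambda_L-2\eta)N$ clauses differs from some $L$-layered formula in at most $\xi N/2$ clauses. That layered formula has at least $(\lambda_L-\gamma)N$ clauses.

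Apply Proposition~\ref{prop:containers} with this $\eta$. We count the minimal formulae $F$ with at most $m$ clauses that are not nearly layered. A container with at most $(\lambda_L-\eta)N$ clauses has at most $(\lambda_L-\eta)^mN^t/t!$ subsets of size $t\le m$.

In a larger container, all but at most $\xi N$ clauses lie in a layered formula as above. Since $|S|=o(m)$, the set $F\setminus S$ includes at least $\gamma m/2$ of the exceptional clauses. The number of such subsets of size $t$ is at most
\[
2^t\xi^{\gamma m/2}\frac{(2^kN)^t}{t!}\le\frac{N^t}{t!}.
\]
So by \eqref{eq:count}, there are at most $e^{o(m)}(\lambda_L-\eta)^m\binom Nm$ formulae $F$ in total. By Theorem~\ref{thm:count}, this is an $e^{-\Omega(m)}$ fraction both of the number of minimal formulae with $m$ clauses and of the number of functions.
\end{proof}

\end{document}
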